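# Local Access to Huge Random Tilings

Claude

*Autonomous unpublished manuscript*

## Abstract

How much of a uniformly random domino tiling of an $n\times n$ board must be generated in order to report the domino on one square, then on another, and so on? We show that $\mathrm{poly}(\log n)$ time per answer suffices. Our implementation needs no preprocessing, accepts any number of adaptive queries, and samples from the exact distribution.

The result covers all tileable rectangles, and both domino and lozenge tilings of Temperleyan polygons with few sides. More generally, it covers random perfect matchings of polygonal lattice regions in which near-perfect matchings outnumber perfect ones by at most a quasi-polynomial factor. For these regions, this solves an open problem of Biswas, Rubinfeld and Yodpinyanee.

Random tilings lack the correlation decay on which local Gibbs samplers rely. We prove a substitute. However an adversary chooses which tiles to reveal, with high probability the well-separated blocks of the conditioned inverse Kasteleyn matrix keep polylogarithmic numerical rank.

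## 1 Introduction

Suppose that an algorithm explores a random tiling far too large to store. Can we invent the tiles as they are requested, and pay only for those? Each answer must have the right distribution given all earlier answers. Its cost should also stay small after a large part of the tiling has been revealed.

Biswas, Rubinfeld and Yodpinyanee [5] gave such *local access implementations* for random graphs, Dyck paths and colorings. They asked for one for random perfect matchings of a lattice, and singled out domino and lozenge tilings.

Tilings resist the usual methods. One revealed height cuts a Dyck path into independent halves, but it takes $\Omega(n)$ tiles to cut a board in half. Correlations between tiles decay only as the inverse square of the distance [19], so they are not summable. We show that polylogarithmic local access is possible nonetheless. The query is $\mathsf{Partner}(v)$, which returns the vertex matched to $v$, or equivalently the tile covering $v$.

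**Domino and Lozenge Tilings (Section 5).** Here "with high probability" means with probability $1-n^{-c}$, for any desired constant $c$, over the entire sequence of queries.

**Theorem 1.** *Consider a simple rectilinear polygon with $s$ sides on an $n\times n$ board, whose horizontal sides have even length. There is an exact local access implementation of its uniformly random domino tiling. With high probability, every query uses $\mathrm{poly}(s,\log n)$ time, random bits and additional space.*

Up to rotation, this includes every rectangle that has a tiling. The second family consists of the Temperleyan polygons [20, 21], defined in Section 5.2. They can approximate any simply connected shape.

**Theorem 2.** *The same holds for uniformly random domino tilings, and for uniformly random lozenge tilings, of Temperleyan polygons with $s$ sides and diameter at most $n$.*

**General Lattices (Sections 3 and 4).** Both theorems come from one result, whose terms are defined in Section 2.1. Let $Z_j$ be the total weight of the matchings of a region that miss exactly $j$ vertices of each color.

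**Theorem 3.** *Fix a conical lattice, such as the square or honeycomb lattice. Given a region of size $n$ and complexity $s$, a number $\kappa\ge\max(2,Z_1/Z_0)$, and $\delta\in(0,1/2)$, there is an exact local access implementation of its random perfect matching. With probability at least $1-\delta$, every query uses $\mathrm{poly}(s,\log(n\kappa/\delta))$ time, random bits and additional space.*

The ratio $Z_1/Z_0$ also governs the Markov chain sampler of Jerrum and Sinclair [16]. That sampler is polynomial in $n$ and in the ratio, whereas our queries are polynomial in their logarithms. Theorem 3 gives no useful bound when the ratio is exponential, as it is for the Aztec diamond.

| Method | Scope | Cost |
|---|---|---|
| Nested dissection [28] | any planar region | $O(n^3)$ arithmetic operations for the whole tiling |
| Loop-erased walks [21, 27] | Temperleyan regions | $\widetilde O(n^2)$ for the whole tiling |
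| Sequential determinantal sampling (see [26]) | any planar region, given kernel entries | $\mathrm{poly}(t)$ for the $t$-th query |
| This paper | Theorems 1 and 2 | $\mathrm{poly}(s,\log n)$ for every query |

*Table 1: Ways to reveal a random tiling of diameter $n$.*

### 1.1 Related Work

Goldreich, Goldwasser and Nussboim [12] began the study of huge random objects. Local access is now known for preferential attachment graphs [9], random walks [4], the Chinese restaurant process [25] and $k$-SAT solutions [7], among others.

Local samplers for Gibbs distributions use strong spatial mixing [1], backward simulation of a Markov chain [10], or coupling independence [22]. The last of these handles matchings at a fixed activity, where a constant fraction of lattice vertices stay unmatched. Random tilings satisfy the hypotheses of none of these results. To our knowledge, polylogarithmic local access was open even for the square board.

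We borrow several ideas from numerical analysis. Low-rank blocks in inverses of elliptic operators were established by Bebendorf and Hackbusch [3]. Our approximation spaces are a multilevel relative of the local spectral spaces of Babuška and Lipton [2] (see also [23]). Minden, Damle, Ho and Ying [24] update hierarchical factorizations after local changes, at a cost that depends on the ranks involved. Our matrices have an adaptively chosen set of rows and columns removed, and for them the rank bounds can fail in the worst case.

On the probabilistic side, Bufetov, Qiu and Shamov [6] used martingales of minors to study conditioned Hermitian determinantal processes. Representing unmatched vertices by sign changes along cuts is standard (see [8]).

### 1.2 Applications

Any algorithm that makes $t$ probes to one of these tilings can be simulated in time $t\cdot\mathrm{poly}(s,\log n)$. Querying every vertex produces a whole tiling in nearly linear time, in any order. Through Temperley's bijection [21], Theorem 2 also gives polylogarithmic $\mathsf{Parent}$ queries in a uniform spanning tree of a rectangular grid, rooted at a corner.

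## 2 Model and Overview of our Techniques

We use the model of [5], with no error in the distribution.

**Definition 4.** An *exact local access implementation* of a random perfect matching $\mathcal M$ is a randomized algorithm with an internal state and no preprocessing that answers $\mathsf{Partner}$ queries. Given the entire past, each answer has the law it would have under $\mathcal M$ conditioned on the previous answers. The queries may be chosen by an adversary who sees all past answers and random bits.

### 2.1 Lattices and Regions

A *lattice* $\Lambda$ is a connected bipartite graph drawn in the plane with straight non-crossing edges. The graph and its black and white coloring are invariant under $\mathbb Z^2$. Each *cell* $[i,i+1)\times[j,j+1)$ holds finitely many vertices, at rational positions, with equally many of each color.

Edges have $\ell_\infty$-length less than $1$. They carry periodic positive rational weights, which sum to at most $1$ at each vertex. They also carry periodic *Kasteleyn signs* [17]: on a cycle of length $2\ell$ enclosing $p$ vertices, the signs multiply to $(-1)^{\ell+p+1}$. The conditions on lengths, sums and signs can be arranged by enlarging the period and rescaling.

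The *Kasteleyn matrix* $K$ has white rows and black columns, and $K(w,b)$ is the signed weight of the edge $wb$. All implicit constants may depend on $\Lambda$.

**Definition 5.** The lattice is *conical* if, for all integers $\ell\ge1$ and all $\lambda>0$, the Kasteleyn matrix of the torus $\Lambda/\ell\mathbb Z^2$ has $O((1+\lambda\ell)^2)$ singular values that are at most $\lambda$.

For the square and honeycomb lattices with equal weights, Fourier analysis gives the singular values
$$\tfrac14\sqrt{4+2\cos\theta_1+2\cos\theta_2}\qquad\text{and}\qquad\tfrac13\,|1+e^{i\theta_1}+e^{i\theta_2}|.$$
Here $\theta$ ranges, with bounded multiplicity, over a grid of spacing $\Theta(1/\ell)$. Each expression has at most two zeros and grows linearly away from them, so both lattices are conical.

**Definition 6.** Take $s$ lines $\langle\alpha,x\rangle=\gamma$, where $\alpha\in\mathbb Z^2$, $\|\alpha\|_\infty\le s$, and $\gamma$ is a rational with $O(\log n)$ bits. Let $\Pi\subseteq[0,n)^2$ be a union of faces, of any dimension, of their arrangement. The set $D$ of vertices of $\Lambda$ in $\Pi$ is a *region of size $n$ and complexity $s$* if it has a perfect matching and no holes. Having no holes means that every vertex enclosed by a cycle in $D$ belongs to $D$.

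The weight of a matching is the product of its edge weights, and $\mathcal M$ is drawn with probability proportional to weight. We write $Z(X)$ for the total weight of the perfect matchings of a vertex set $X$. We assume $n=2^h\ge2$, and let $m=O(n^2)$ be the number of white vertices of $\Lambda$ in $[0,n)^2$.

A *box* of level $k$ and side $L=2^k$ is a set $Q=[iL,(i+1)L)\times[jL,(j+1)L)$ with $i,j\in\mathbb Z$ and $0\le k\le h$. We write $cQ$ for the concentric square of side $cL$, and $Q^{+t}$ for $Q$ enlarged by $t$ cells on every side. Norms are Euclidean or operator norms, and $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values.

### 2.2 Overview

Let $S$ be the set of revealed edges. Let $K_S$ be the restriction of $K$ to the set $D-S$ of uncovered vertices, and put $G_S=K_S^{-1}$. A query can be answered from $O(1)$ entries of $G_S$, so the task is to maintain access to this matrix.

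**Low rank after conditioning.** We want the block of $G_S$ between a box $Q$ and the outside of $2Q$ to have small numerical rank. This fails for some $S$. If every second row of a square board is revealed to consist of horizontal dominoes, then each remaining row through $Q$ contributes its own large singular value.

The adversary, however, chooses only the queries and cannot choose the answers. An $r\times r$ minor of the block is bounded by the relative weight of matchings that miss $r$ black vertices in $Q$ and $r$ white vertices outside $2Q$. This relative weight is a supermartingale under every query strategy. We show that it is extremely small at the start, so it is unlikely ever to become significant.

**The data structure.** For each box we keep a small basis that approximates the local solutions of $K_Sf=0$. It is expressed through the bases of the four children. The data of a box depends only on the current matrix near that box, which has three consequences:

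- A query changes $O(\log n)$ boxes.
- Errors accumulate over the $\log n$ levels, and not over the sequence of queries.
- Untouched boxes come in few types, which removes the need for preprocessing.

### 2.3 Basic Tools

**Determinants.** Suppose that a signed bipartite graph has sign product $(-1)^{\ell+1}$ on each $2\ell$-cycle that alternates between two perfect matchings. Then all terms of its determinant have the same sign [17]. Such a cycle in $D$ encloses an even number of vertices. Hence $|\det K_S|=Z(D-S)$ whenever $S$ is contained in a perfect matching, and as in [19],
$$\Pr[wb\in\mathcal M\mid S\subseteq\mathcal M]=K(w,b)\,G_S(b,w).\tag{1}$$

With arbitrary signs, any restriction of $K$ has norm at most $1$, by the Schur test. If it is a square restriction to a vertex set $X$, its determinant is at most $Z(X)$ in absolute value. Let $W,B\subseteq D-S$ be equally large sets of white and black vertices. Jacobi's identity for complementary minors gives
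$$|\det G_S[B,W]|\le X_{W,B}(S):=\frac{Z(D-S-W-B)}{Z(D-S)}.\tag{2}$$
We set $X_{W,B}(S)=0$ if $S$ covers a vertex of $W\cup B$. Summing (2) over single vertices shows that $\|G_\emptyset\|\le\kappa$.

**Singular values.** The norm of the $k$-th exterior power of a matrix $A$ is at most the sum of the absolute values of its entries. Thus
$$\sigma_1(A)\cdots\sigma_k(A)\le\sum|k\times k\text{ minors of }A|.\tag{3}$$

**Matchings.** By the Heilmann–Lieb theorem [15], $\sum_jZ_jx^j=Z_0\prod_i(1+a_ix)$ with all $a_i\ge0$. Therefore
$$Z_j\le\kappa^jZ_0.\tag{4}$$

**Diagonalization.** Let $0\preceq C\preceq I$ be a rational $N\times N$ matrix, and let $\rho>0$. We can deterministically find a rational diagonal $\Sigma$, and a matrix $\widetilde O$ with $O(\log(N/\rho))$-bit dyadic entries, such that
$$\|\widetilde O-O\|\le\rho\quad\text{and}\quad\|C-O\Sigma O^{\top}\|\le\rho\quad\text{for some orthogonal }O.\tag{5}$$
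Jacobi's method [13] does this in time polynomial in the input length and $\log(1/\rho)$. All other arithmetic below is exact.

## 3 Low Rank under Adaptive Conditioning

### 3.1 The Unconditioned Inverse

We start with solutions far from the boundary of the region.

**Lemma 7.** *Let $P$ be a box such that every vertex of $\Lambda$ in $3P$ lies in $D$, and let $\xi\in(0,1/2)$. There is a subspace $Y$ of dimension $O(\log^2(1/\xi))$ such that $\operatorname{dist}(f|_P,Y)\le\xi\|f\|$ whenever $K_\emptyset f$ vanishes on $3P$.*

*Proof.* Let $\ell$ be the side of $P$, let $q=\lfloor\ell/2\rfloor$, and let $\lambda=\ln(2/\xi)/(2q)$. If $q=0$ or $\lambda\ge1$, then $\ell=O(\log(1/\xi))$, and we take all functions on $P$.

Otherwise, view $\tilde f=f|_{3P}$ as a function on the torus $\Lambda/3\ell\mathbb Z^2$. Let $K_\circ$ be the Kasteleyn matrix of this torus, and put $\Delta=K_\circ^\top K_\circ$. The function $K_\circ\tilde f$ is supported on the outermost layer of cells of $3P$. So for $i\ge1$, $\Delta^i\tilde f$ is supported on the outermost $2i$ layers. Hence $p(\Delta)\tilde f=f$ on $P$, for every polynomial $p$ of degree $q$ with $p(0)=1$.

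Take for $p$ the Chebyshev polynomial of the interval $[\lambda^2,1]$, normalized at $0$. On that interval,
$$|p|\le2\left(\frac{1-\lambda}{1+\lambda}\right)^q\le2e^{-2\lambda q}=\xi.$$
So $p(\Delta)\tilde f$ is within $\xi\|f\|$ of the span of the eigenvectors of $\Delta$ with eigenvalue below $\lambda^2$. Let $Y$ be the restriction of this span to $P$. By Definition 5, its dimension is $O((1+\lambda\ell)^2)=O(\log^2(1/\xi))$. ∎

To deal with the boundary, we use a ring that passes near it only rarely.

**Lemma 8.** *For $\tau\in(0,1/2)$ there is an integer $J=O(s\log n\,\log^2(n\kappa/\tau))$ with the following property. For every box $Q$ of side $L\ge64$, the block of $G_\emptyset$ with columns in $Q^{+1}$ and rows outside $Q^{+L/4}$ has at most $J$ singular values above $\tau$.*

*Proof.* For an integer $t\in[L/8,L/4)$, consider the ring $R_t=Q^{+(t+2)}\setminus Q^{+t}$. Cover it by the $O(1)$ boxes of side $L/32$ that meet it. Whenever a box $P$ of the cover has side greater than $1$ and $3P$ meets one of the $s$ lines, replace $P$ by those of its children that meet $R_t$. Every box that appears satisfies $3P\subseteq2Q\setminus Q^{+1}$.

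Among the boxes $P\subseteq2Q$ of side $\ell$, only $O(sL/\ell)$ have $3P$ meeting a line. For uniformly random $t$, each of them meets $R_t$ with probability $O(\ell/L)$. So we can fix $t$ for which the final cover has $O(s\log n)$ boxes. Each final box $P$ is a single cell, or else $D$ contains all or none of the vertices in $3P$.

Let $g$ be supported in $Q^{+1}$ with $\|g\|\le1$, and put $f=G_\emptyset g$. Then $\|f\|\le\kappa$, and $K_\emptyset f$ vanishes on every $3P$. The cover has at most $4n^2$ boxes. Apply Lemma 7 with $\xi=\tau/(4n^2\kappa^2)$, taking all functions on the single cells. This shows that $f|_{R_t}$ is within $\tau/\kappa$ of a subspace of the claimed dimension $J$, which does not depend on $g$.

Let $f_{\rm out}$ be the restriction of $f$ to the outside of $Q^{+t}$. The function $K_\emptyset f_{\rm out}$ vanishes outside $Q^{+(t+1)}$, and inside it equals $K_\emptyset(f|_{R_t})$. Hence
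$$f_{\rm out}=G_\emptyset\,\mathbf 1_{Q^{+(t+1)}}\,K_\emptyset\,(f|_{R_t}).$$
This is a fixed linear map of norm at most $\kappa$ applied to $f|_{R_t}$. So $f_{\rm out}$ is within $\tau$ of a fixed subspace of dimension at most $J$, which proves the lemma. ∎

Our hypotheses are symmetric in the two colors, so we may choose $J$ to work for $G_\emptyset^\top$ as well. We also take $J$ larger than the number of vertices in a box of side $64$.

### 3.2 The Cost of Many Unmatched Vertices

Lemma 8 makes signed sums of matchings small. Conditioning can destroy cancellation, so we need the unsigned sums to be small too.

**Lemma 9.** *Let $\tau,J,Q$ be as in Lemma 8. Let $W,B\subseteq D$ consist of $2J$ white and $2J$ black vertices, with one of the two sets inside $Q$ and the other outside $2Q$. Then*
$$X_{W,B}(\emptyset)\le(2\tau\kappa^3)^J.$$

*Proof.* By symmetry, assume $W\subseteq Q$.

*Writing the weight as a determinant.* Join each $w\in W$ by a segment to one generic point of $Q$. From each $b\in B$ draw a generic ray that avoids $2Q$. Flip the sign of an edge once for each segment or ray that crosses it. Let $\widehat K$ be the resulting matrix on $D-W-B$.

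Consider a $2\ell$-cycle that alternates between two perfect matchings of $D-W-B$, and suppose it encloses $p$ vertices of $W\cup B$. It encloses an even number of other vertices, so its original sign product is $(-1)^{\ell+p+1}$. Since $|W|$ is even, the flips multiply this by $(-1)^p$. Therefore $|\det\widehat K|=Z(D-W-B)$.

*Finding small singular values.* Let $K'$ be obtained from $K_\emptyset$ by deleting the rows $W$ and making only the flips caused by segments. Its kernel has dimension at least $2J$. For $f$ in this kernel, $g=K_\emptyset f$ is supported in $Q^{+1}$, and $f=G_\emptyset g$.

Write $f=f_{\rm in}+f_{\rm out}$ for the parts inside and outside $Q^{+L/4}$. Require $g$ to be orthogonal to the top $J$ right singular vectors of the block in Lemma 8. This leaves a subspace of the kernel, of dimension at least $J$, on which $\|f_{\rm out}\|\le\tau\|f\|$. On this subspace $\|f_{\rm in}\|\ge\|f\|/2$.

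No ray crosses an edge with an endpoint in $Q^{+L/4}$, and $B$ is disjoint from that square. Thus
$$\|\widehat Kf_{\rm in}\|=\|K'f_{\rm in}\|=\|K'f_{\rm out}\|\le2\tau\|f_{\rm in}\|.$$
So the $J$ smallest singular values of $\widehat K$ are at most $2\tau$.

*Bounding the others.* By (3), the product of the remaining singular values is at most the sum of the absolute minors of $\widehat K$ that omit $J$ rows and $J$ columns. Each such minor is bounded by the weight of the matchings of $D$ that miss a particular set of $3J$ vertices of each color. Different minors give different sets, so the sum is at most $Z_{3J}$. By (4), $|\det\widehat K|\le(2\tau)^J\kappa^{3J}Z_0$. ∎

### 3.3 Adaptive Queries

In a *step*, an uncovered white vertex $w$ is chosen using the past. Its partner $b$ is then drawn according to (1), and $wb$ is added to $S$. There are at most $m$ steps.

**Lemma 10.** *For every strategy, $X_{W,B}(S)$ is a nonnegative supermartingale.*

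*Proof.* If $S$ covers a vertex of $W\cup B$, or if $w\in W$, the next value is $0$. Otherwise, the expectation of the next value is
$$\sum_b\frac{|K(w,b)|\,Z(D-S-w-b)}{Z(D-S)}\cdot\frac{Z(D-S-w-b-W-B)}{Z(D-S-w-b)},$$
summed over the possible partners $b\notin B$. Cancel the common factor, and extend the sum to all neighbors of $w$ in $D-S-B$. The result is $X_{W,B}(S)$, expanded according to the partner of $w$. ∎

Fix $M\ge4\kappa/\delta$ and $\eta\in(0,1/2)$. Let $r=2J$, where $J$ corresponds to $\tau=\delta\eta^2/(8n^2\kappa^3m^4)$. Thus
$$r=O\!\left(s\log n\,\log^2\frac{n\kappa}{\delta\eta}\right).\tag{6}$$
Let $G_S^Q$ be the block of $G_S$ with rows in $Q$ and columns outside $2Q$. Call $S$ *good* if $\|G_S\|\le M$ and $\sigma_r(G_S^Q)\le\eta$ for every box $Q$ of level at least $1$.

**Theorem 11.** *For every strategy, with probability at least $1-\delta/2$, the set $S$ is good at all times, including the start.*

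*Proof.* A nonnegative supermartingale started at $x$ ever exceeds $y$ with probability at most $x/y$.

By (2), the sum of $X_{\{w\},\{b\}}(S)$ over all pairs bounds $\|G_S\|$. This sum starts at $Z_1/Z_0\le\kappa$, so it ever exceeds $M$ with probability at most $\delta/4$.

If $Q$ has side less than $64$ or lies outside $[0,n)^2$, then $G_S^Q$ has fewer than $r$ rows. For each of the at most $n^2$ other boxes, let $\Phi_Q(S)$ be the sum of $X_{W,B}(S)$ over $r$-sets $B$ inside $Q$ and $W$ outside $2Q$. By (2) and (3), $\sigma_r(G_S^Q)^r\le\Phi_Q(S)$. By Lemma 9,
$$\Phi_Q(\emptyset)\le(2\tau\kappa^3m^4)^J\le\eta^r\cdot\frac{\delta}{4n^2}.$$
So $\Phi_Q$ ever exceeds $\eta^r$ with probability at most $\delta/(4n^2)$. A union bound finishes the proof. ∎

## 4 Local-Access Implementation for Random Perfect Matchings

Let $d$ be the maximum degree of $\Lambda$. Let $M$ be the least power of two that is at least $4\kappa/\delta$, and let $\zeta$ be the greatest power of two that is at most $\delta/(10dm)$. Put
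$$\eta=\zeta\,(256M)^{-(h+2)},\qquad\varepsilon_k=(256M)^k\eta.$$
Then $\log(1/\eta)=O(\log n\,\log(n\kappa/\delta))$, and (6) gives $r=O(s\log^3n\,\log^2(n\kappa/\delta))$.

### 4.1 Data Structure

The data structure represents a matrix $A$, which is either $K_S$ or $K_S$ with one row deleted.

Each box $Q$ has a matrix $\Psi_Q$, whose columns are functions on the uncovered black vertices of $Q$. At level $0$, $\Psi_Q$ is the identity. At higher levels $\Psi_Q=F_QT_Q$, where $F_Q$ is the block diagonal matrix formed by the $\Psi_P$ of the four children, and $T_Q$ is defined below.

A coefficient vector $x=(x_P)$, indexed by boxes of one level, represents the function $u_x=\sum_P\Psi_Px_P$. Define the quadratic form
$$\Gamma_Q(x)=\|(Au_x)|_Q\|^2,$$
where $x$ is indexed by the nine boxes in $3Q$ of the same level as $Q$. The *record* of $Q$ is the pair $(T_Q,\Gamma_Q)$. The large matrices $\Psi_Q$ are never stored. At level $0$ the record is just $\Gamma_Q$, which is read from $A$.

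> **Algorithm 1: Computing $T_Q$ at level $k\ge1$**
>
> 1. Let $H$ be the sum of $\Gamma_P$ over the 16 boxes $P\subseteq2Q$ of level $k-1$. Thus $H(x)=\|(Au_x)|_{2Q}\|^2$, with $x$ indexed by the 36 boxes of that level in $3Q$.
> 2. Let $\pi$ project $x$ to the coefficients of the children of $Q$. Compute $C=\pi(I+\varepsilon_{k-1}^{-2}H)^{-1}\pi^\top$.
> 3. Diagonalize $C$ as in (5), with $\rho=\eta^2$.
> 4. Let $\theta=8M\varepsilon_{k-1}$. Let $T_Q$ consist of the columns of $\widetilde O$ with $\Sigma_{ii}>2\theta^2$.

Once $T_{Q'}$ is known for the nine boxes $Q'$ in $3Q$, we obtain $\Gamma_Q$ exactly. We use the $T_{Q'}$ to convert coefficients to level $k-1$, and add the forms of the four children of $Q$.

The singular values of each $T_Q$ lie within $\eta^2$ of $1$. So those of $\Psi_Q$ and $F_Q$ lie in $[1/2,2]$. We will use the ellipsoid
$$E=\{x:\|x\|^2+\varepsilon_{k-1}^{-2}H(x)\le1\}.$$
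Its projection $\pi E$ is the image of the unit ball under $C^{1/2}$.

The next lemma shows that the bases are accurate whether or not $S$ is good.

**Lemma 12.** *If $Af=0$ and $Q$ has level $k$, then $\operatorname{dist}(f|_Q,\operatorname{range}\Psi_Q)\le\varepsilon_k\|f\|$.*

*Proof.* The case $k=0$ is trivial. Let $k\ge1$ and $\|f\|=1$.

On the span of the discarded columns of $O$, the form $C$ is at most $2\theta^2+\eta^2\le3\theta^2$. So each point of $\pi E$ is within $\sqrt3\,\theta$ of the span of the retained columns of $O$. It is therefore within $\sqrt3\,\theta+\eta^2\le2\theta$ of $\operatorname{range}T_Q$.

On each of the 36 boxes $P$, project $f|_P$ orthogonally onto $\operatorname{range}\Psi_P$. Let $x$ be the resulting coefficient vector. Then $\|x\|\le2$, and by induction $\|u_x-f|_{3Q}\|\le6\varepsilon_{k-1}$. Rows in $2Q$ involve only columns in $3Q$, so $H(x)\le36\varepsilon_{k-1}^2$.

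Hence $x/7\in E$, and $\pi x$ is within $14\theta$ of $\operatorname{range}T_Q$. It follows that $u_x|_Q=F_Q\pi x$ is within $28\theta$ of $\operatorname{range}\Psi_Q$. The total error is at most $(6+224M)\varepsilon_{k-1}\le\varepsilon_k$. ∎

**Lemma 13.** *If $S$ is good, every $\Psi_Q$ has at most $r$ columns.*

*Proof.* This is clear at level $0$, so let $Q$ have level $k\ge1$. Let $w$ be the deleted row, if there is one, and let $e_w$ be its unit vector. Let $Y$ be spanned by $(G_Se_w)|_Q$ and the top $r-1$ left singular vectors of $G_S^Q$.

Every function $u$ can be written as $u=G_SAu+c\,G_Se_w$ for a scalar $c$. Splitting $Au$ into its parts inside and outside $2Q$ gives
$$\operatorname{dist}(u|_Q,Y)\le M\|(Au)|_{2Q}\|+\eta\|u\|.$$
For $x\in E$ and $u=u_x$, the right side is at most $M\varepsilon_{k-1}+2\eta\le3M\varepsilon_{k-1}$.

Now $u_x|_Q=F_Q\pi x$, and $F_Q$ has a left inverse of norm at most $2$. So all of $\pi E$ is within $6M\varepsilon_{k-1}<\theta$ of a subspace of dimension at most $r$. Thus $C$ has at most $r$ eigenvalues above $\theta^2$. By (5) and Weyl's inequality, at most $r$ columns are retained. ∎

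At level $k$, the entries of $\Gamma_Q$ are bounded by $4$ and have a common denominator with $O((k+1)\log(n/\eta))$ bits. So when $S$ is good, each record takes $\mathrm{poly}(r,\log(n/\eta))$ bit operations to compute from the data it depends on.

### 4.2 Updates and Initialization

**Lemma 14.** *The record of $Q$ depends only on the rows and columns of $A$ in $7Q$, taken relative to the corner of $Q$.*

*Proof.* This holds at level $0$. By induction, $T_Q$ depends on the squares $7P$ for the boxes $P\subseteq2Q$ one level down, and these lie in $5Q$. Then $\Gamma_Q$ depends on the squares $5Q'$ for the nine boxes $Q'\subseteq3Q$, and these lie in $7Q$. ∎

**Updates.** To delete the row or column of a vertex $v$, we recompute the records of the 49 boxes per level with $v\in7Q$. We work upward, computing the matrices $T_Q$ of a level before its forms $\Gamma_Q$. The results go into a balanced search tree. By Lemma 14, a box absent from this tree still has its *initial record*, the one for $A=K_\emptyset$.

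**Initial records.** These are computed on demand and shared between identical boxes, as in Gosper's method for cellular automata [14].

Consider a box $Q$ with corner $(iL,jL)$, and one of the lines $\langle\alpha,x\rangle=\gamma$. Relative to the corner, the signs of $\langle\alpha,x\rangle-\gamma$ on $7Q$ are determined by the integer $\langle\alpha,(i,j)\rangle$. There is an interval of $O(s)$ integers above which all these signs are positive, and below which all are negative. For each line, the *key* of $Q$ lists this integer, or "above", or "below".

By Lemma 14, boxes with the same level and key have the same initial record. The key is constant on the faces of an arrangement of $O(s^2)$ lines in the $(i,j)$-plane. So there are $O(s^4)$ keys per level. A recursion that stores its results by level and key therefore computes only $O(s^4\log n)$ initial records during the whole execution.

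### 4.3 Computing Certified Probabilities

Let $A$ be $K_S$ without row $w$, and let $f=G_Se_w$. Then $Af=0$, and by (1) the partner of $w$ is $b$ with probability $K(w,b)f(b)$.

Let $\Psi$ and $\Gamma$ belong to the top box $[0,n)^2$. Any row of $\Psi$ can be computed by multiplying blocks of the matrices $T_Q$ along one chain of nested boxes. So we can compute row $w$ of $K_S\Psi$, which we call $a$. From it we get
$$N=\Gamma+a^\top a=(K_S\Psi)^\top(K_S\Psi).$$
We say that *the test passes* if $N\succeq(2M)^{-2}I$. In that case we define $\hat f=\Psi N^{-1}a^\top$.

**Lemma 15.** *If $S$ is good, the test passes. Whenever the test passes, $\|\hat f-f\|\le\zeta$.*

*Proof.* If $S$ is good, then $\|K_S\Psi x\|\ge\|\Psi x\|/M\ge\|x\|/(2M)$, so the test passes.

Now assume only that the test passes. Then $\|u\|\le4M\|K_Su\|$ for all $u\in\operatorname{range}\Psi$. By Lemma 12, some $u$ in this range has $\|u-f\|\le\varepsilon_h\|f\|$, and hence $\|K_Su-e_w\|\le\varepsilon_h\|f\|$. Therefore
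$$(1-\varepsilon_h)\|f\|\le\|u\|\le4M(1+\varepsilon_h\|f\|).$$
Since $\varepsilon_h=\zeta/(256M)^2$, this gives $\|f\|\le8M$.

The vector $K_S\hat f$ is the orthogonal projection of $e_w$ onto $\operatorname{range}K_S\Psi$. Thus $\|K_S(\hat f-u)\|\le\|e_w-K_Su\|\le\varepsilon_h\|f\|$. We conclude that
$$\|\hat f-f\|\le(4M+1)\varepsilon_h\|f\|\le40M^2\varepsilon_h\le\zeta.\qquad∎$$

### 4.4 Putting it all together: Partner Queries

If the queried vertex is already covered by $S$, we look up its partner. A query at an uncovered black vertex is answered by querying its at most $d$ neighbors. The remaining case is as follows.

> **Algorithm 2: $\mathsf{Partner}(w)$ for an uncovered white vertex**
>
> 1. Delete row $w$ and update the records. Let $b_1,b_2,\dots$ be the uncovered neighbors of $w$.
> 2. Draw the first $\log_2(1/\zeta)$ bits of a fresh uniform $U\in[0,1)$. Call the truncated number $\widehat U$.
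> 3. If the test passes, compute $\hat c_i=\sum_{j\le i}K(w,b_j)\hat f(b_j)$ for each $i$.
> 4. If the test passes and $|\widehat U-\hat c_i|>2\zeta$ for all $i$, choose the least $i$ with $\widehat U<\hat c_i$.
> 5. Otherwise, compute $c_i=\sum_{j\le i}K(w,b_j)f(b_j)$ exactly by Gaussian elimination. Draw more bits of $U$ until the least $i$ with $U<c_i$ is determined, and choose it.
> 6. Add $wb_i$ to $S$, delete column $b_i$, update the records, and return $b_i$.

*Proof of Theorem 3.* If the test passes, Lemma 15 gives $|\hat c_i-c_i|\le\zeta$. Also $|U-\widehat U|<\zeta$. So in line 4, $\widehat U<\hat c_i$ holds exactly when $U<c_i$. In every case the algorithm therefore chooses the least $i$ with $U<c_i$. This is the exact conditional law (1), so the implementation is exact and Theorem 11 applies to it.

With probability at least $1-\delta/2$, the set $S$ is always good. In that event all tests pass, and all bases, including the initial ones, have at most $r$ columns. In each step, $\widehat U$ falls within $2\zeta$ of some $\hat c_i$ with probability at most $5d\zeta\le\delta/(2m)$.

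So with probability at least $1-\delta$, the set $S$ is always good and line 5 is never run. Each query then computes $O(s^4\log n)$ records, and does linear algebra on matrices of dimension $O(r)$. Its time, random bits and additional space are $\mathrm{poly}(s,\log(n\kappa/\delta))$. ∎

## 5 Applications to Domino and Lozenge Tilings

It remains to bound $\kappa$. In this section all edges have weight $1/d$, where $d=4$ for the square lattice and $d=3$ for the honeycomb. Let $\#X$ denote the number of perfect matchings of $X$. Then
$$Z_1/Z_0\le dm^2\max_{w,b}\frac{\#(D-w-b)}{\#D}.\tag{7}$$

### 5.1 Polygons with Even Horizontal Sides

We adapt the shifting argument that Kenyon, Randall and Sinclair [18] used for the rectangular lattice.

**Lemma 16.** *Let $D$ be the set of squares of a polygon as in Theorem 1. Then $\#D>0$, and $\#(D-w-b)\le2\,\#D$ for every white $w$ and black $b$.*

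*Proof.* The vertical sides are at even distances from each other, so horizontal dominoes tile $D$. If $w$ and $b$ are adjacent, the bound is immediate, so assume they are not.

Let a prime denote translation by one square to the right. We keep the coloring of the plane fixed, so $w'$ is black and $b'$ is white. The set $D\cup D'$ is again a simple polygon, obtained by pushing each right-facing side outward by one unit.

Take perfect matchings $\mathcal A$ of $D-w-b$ and $\mathcal B$ of $D'-w'-b'$. Add to $\mathcal A$ a half-edge, called a *stub*, running right from each square of $D'\setminus D$ to the boundary. Add to $\mathcal B$ a stub running left from each square of $D\setminus D'$. Direct $\mathcal A$ out of white squares and into black squares, and direct $\mathcal B$ the opposite way.

The union consists of disjoint cycles and paths. The paths start at $b$, $b'$ and the inward stubs. They end at $w$, $w'$ and the outward stubs.

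There is one stub on each vertical unit segment of the boundary of $D\cup D'$. All squares with stubs lie in columns of the same parity. Two consecutive stubs either face the same way and lie in adjacent rows, or face opposite ways and lie in the same row. So inward and outward stubs alternate around the boundary.

We claim that some path runs from $\{b,b'\}$ to $\{w,w'\}$. Otherwise the paths from $b$ and $b'$, joined by the edge $bb'$, form a curve that cuts the polygon between two outward stubs. Each side of this curve has an odd number of stubs. The adjacent squares $w,w'$ lie on the same side. So each side has an odd number of path ends, although no path crosses the curve. This is impossible.

Exchange the edges of $\mathcal A$ and $\mathcal B$ along such a path, and discard the stubs. The path lies in $D\cap D'$. One of the two matchings now misses both $w$ and $w'$, and we add the domino $ww'$ to it. We do the same for $b$ and $b'$. This produces tilings of $D$ and $D'$.

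The operation can be reversed once we know which tiling received each of the two dominoes. Hence $(\#(D-w-b))^2\le4(\#D)^2$. ∎

*Proof of Theorem 1.* After rescaling, $D$ is a region of size $O(n)$ and complexity $s$. By (7) and Lemma 16, we may take $\kappa=8m^2$. Apply Theorem 3 with $\delta=n^{-c}$. ∎

### 5.2 Temperleyan Polygons

We describe both lattices as in [21]. Let $\mathcal E$ be the set of steps
$$\{\pm(1,0),\pm(0,1)\}\ \text{ for dominoes},\qquad\{(1,0),(0,1),(-1,-1)\}\ \text{ for lozenges}.$$
Let $\mathbb T$ be the plane graph on the *sites* $\mathbb Z^2$ with edges $\{x,x+e\}$ for $e\in\mathcal E$.

The black vertices of $\Lambda$ are the sites and the face centers of $\mathbb T$. Each edge of $\mathbb T$ carries one white vertex, at $x+e/2$ for dominoes and at $x+e/3$ for lozenges. This vertex is joined to the two adjacent face centers, and to each endpoint from which the edge is a step in $\mathcal E$. The result is the square lattice or an affine copy of the honeycomb.

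Let $\Pi$ be the open interior of a simple cycle of $\mathbb T$ with $s$ straight sides. Choose a face in $\Pi$ that has an edge on this cycle, and call it the *root*. The *Temperleyan polygon* $D$ consists of the vertices of $\Lambda$ in $\Pi$, except for the center of the root. It has no holes, and $s+2$ lines describe it.

**Lemma 17.** *A Temperleyan polygon in $[0,n)^2$ has $\#D>0$, and $\#(D-w-b)\le e^{O(\log^2n)}\,\#D$ for every white $w$ and black $b$.*

*Proof.* Let $V$ be the set of sites in $\Pi$, and let $V'=V\setminus\{b\}$. Consider the random walk with uniform steps in $\mathcal E$. It has mean zero, so it leaves $V$ in expected time $O(n^2)$. Let $P_V$ and $P$ be its transition matrices restricted to $V$ and $V'$.

By the generalized Temperley bijection [21], perfect matchings of $D$ correspond to the ways of choosing a step at each site of $V$ without creating a cycle. The matrix-tree theorem then gives $\#D=d^{|V|}\det(I-P_V)>0$.

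*Cycles in a matching of $D-w-b$.* Let each matched site point along its matched edge of $\mathbb T$, and let each matched face point across its matched edge. The site pointers form a map $\varphi:V'\to\mathbb Z^2$. The cycles of site pointers and of face pointers are disjoint simple closed curves in $\Pi$.

By Euler's formula, each of these curves encloses one more black vertex than white. The enclosed vertices other than $w$ and $b$ are matched among themselves. So every cycle encloses $b$, and the cycles are nested.

Between two consecutive face cycles there is a site cycle. Indeed, take an edge of $\mathbb T$ crossed by the inner face cycle. Its outer endpoint lies between the two face cycles. The $\varphi$-orbit of this site can cross neither of them, so it stays in $V'$ and falls into a cycle. Thus if $\varphi$ has $j$ cycles, there are at most $j+1$ face cycles.

Two matchings with the same $\varphi$ differ by reversing some face cycles. So at most $2^{j+1}$ matchings give the same $\varphi$.

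*A determinant bound.* Draw a generic ray from $b$. Give an edge of $\mathbb T$ the sign $\chi=-1$ if it crosses the ray, and $\chi=1$ otherwise. Let $P^\chi$ be $P$ with these signs, and let $\chi(C)$ be the product of the signs on a cycle $C$. A cycle enclosing $b$ has $1-\chi(C)=2$. Therefore
$$\#(D-w-b)\le2\sum_\varphi\ \prod_{\text{cycles }C\text{ of }\varphi}(1-\chi(C))=2\,d^{|V'|}\det(I-P^\chi).$$
The sum runs over all choices of a step at each site of $V'$, and its terms are nonnegative. The equality is Forman's formula [11]. It follows by expanding the determinant linearly in each row.

*Comparing determinants.* If $b$ is a face, then $P=P_V$. If $b$ is a site, then $\det(I-P)/\det(I-P_V)=(I-P_V)^{-1}(b,b)=O(n^2)$. It remains to bound
$$\ln\frac{\det(I-P^\chi)}{\det(I-P)}=\sum_{t\ge1}\frac{\operatorname{tr}P^t-\operatorname{tr}(P^\chi)^t}{t}=\sum_{t\ge1}\frac2t\sum_{x\in V'}q_t(x).$$
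Here $q_t(x)$ is the probability that the walk from $x$ stays in $V'$, is back at $x$ at time $t$, and has wound around $b$ an odd number of times.

Such a walk must reach distance $|x-b|$ from $x$. By the maximal Hoeffding inequality, the sites with $|x-b|>c_0\sqrt{t\log n}$ contribute $O(1)$ to the inner sum, for a large constant $c_0$. There are $O(t\log n)$ other sites, and each has return probability $O(1/t)$. So the inner sum is $O(\log n)$, and the terms with $t\le n^3$ total $O(\log^2n)$.

The probability of staying in $V'$ for $t$ steps is $O(e^{-\Omega(t/n^2)})$. So the terms with $t>n^3$ total $O(1)$. ∎

*Proof of Theorem 2.* By (7) and Lemma 17, we may take $\log\kappa=O(\log^2n)$. Apply Theorem 3 with $\delta=n^{-c}$. ∎

## 6 Open Problems

- Give polylogarithmic local access to regions with large frozen parts, such as the Aztec diamond or the hexagon of boxed plane partitions.
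- Support queries to the height function of a tiling. Revealing a height does not correspond to deleting rows and columns of $K$.
- Find a memory-less implementation in the sense of [5].
- Reduce the exponent, which we have not optimized. For a rectangle, our bound on the rank is already $O(\log^5n)$.

## References

1. K. Anand, M. Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. *SIAM J. Comput.*, 2022.
2. I. Babuška, R. Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. *Multiscale Model. Simul.*, 2011.
3. M. Bebendorf, W. Hackbusch. Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients. *Numer. Math.*, 2003.
4. A. S. Biswas, E. Pyne, R. Rubinfeld. Local access to random walks. *ITCS*, 2022.
5. A. S. Biswas, R. Rubinfeld, A. Yodpinyanee. Local access to huge random objects through partial sampling. *ITCS*, 2020. arXiv:1711.10692.
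6. A. Bufetov, Y. Qiu, A. Shamov. Kernels of conditional determinantal measures and the Lyons–Peres completeness conjecture. *J. Eur. Math. Soc.*, 2021.
7. D. Dong, N. Mani. Random local access for sampling $k$-SAT solutions. arXiv:2409.03951.
8. J. Dubédat. Dimers and families of Cauchy–Riemann operators I. *J. Amer. Math. Soc.*, 2015.
9. G. Even, R. Levi, M. Medina, A. Rosén. Sublinear random access generators for preferential attachment graphs. *ICALP*, 2017.
10. W. Feng, H. Guo, C. Wang, J. Wang, Y. Yin. Towards derandomising Markov chain Monte Carlo. *FOCS*, 2023.
11. R. Forman. Determinants of Laplacians on graphs. *Topology*, 1993.
12. O. Goldreich, S. Goldwasser, A. Nussboim. On the implementation of huge random objects. *SIAM J. Comput.*, 2010.
13. G. Golub, C. Van Loan. *Matrix Computations*, 4th edition, 2013.
14. R. W. Gosper. Exploiting regularities in large cellular spaces. *Physica D*, 1984.
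15. O. Heilmann, E. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.*, 1972.
16. M. Jerrum, A. Sinclair. Approximating the permanent. *SIAM J. Comput.*, 1989.
17. P. W. Kasteleyn. Graph theory and crystal physics. In *Graph Theory and Theoretical Physics*, 1967.
18. C. Kenyon, D. Randall, A. Sinclair. Approximating the number of monomer-dimer coverings of a lattice. *J. Stat. Phys.*, 1996.
19. R. Kenyon. Local statistics of lattice dimers. *Ann. Inst. H. Poincaré Probab. Statist.*, 1997.
20. R. Kenyon. Conformal invariance of domino tiling. *Ann. Probab.*, 2000.
21. R. Kenyon, J. Propp, D. Wilson. Trees and matchings. *Electron. J. Combin.*, 2000.
22. H. Liu, C. Wang, Y. Yin, C. Zhou. Exact local sampling from coupling independence. arXiv:2612.31093.
23. C. Ma. A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs. arXiv:2311.08761.
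24. V. Minden, A. Damle, K. L. Ho, L. Ying. A technique for updating hierarchical skeletonization-based factorizations of integral operators. arXiv:1411.5706.
25. P. Mörters, C. Sohler, S. Walzer. A sublinear local access implementation for the Chinese restaurant process. *RANDOM*, 2022.
26. J. Poulson. High-performance sampling of generic determinantal point processes. arXiv:1905.00165.
27. D. Wilson. Generating random spanning trees more quickly than the cover time. *STOC*, 1996.
28. D. Wilson. Determinant algorithms for random planar structures. *SODA*, 1997.
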